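\documentclass[12pt,twoside]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Type two monomial ideals and Rolle's theorem]{The weak Lefschetz property for monomial ideals of type two via Rolle's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Cook and Nagel determined which Artinian monomial algebras of type two in three variables have the weak Lefschetz
    property in characteristic zero. We give a short, self-contained proof of their theorem by counting the real zeros
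    of a polynomial in one variable and of its derivatives. The argument computes the rank of multiplication by a
    general linear form on $K[x,y,z]/I$ for every Artinian monomial ideal $I$ that has no minimal generator divisible
    by $yz$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $A$ be a standard graded Artinian algebra over a field $K$. One says that $A$ has the \emph{weak Lefschetz
property} if, for some linear form $\ell$, each of the maps $\times \ell: [A]_{j-1} \to [A]_j$ has \emph{maximal rank},
that is, is injective or surjective. In characteristic zero this holds for all Artinian quotients of a polynomial ring
in two variables \cite{HMNW}. In three variables it can fail even for quotients by monomial ideals \cite{BK}.

It is natural to order the monomial quotients of $R = K[x,y,z]$ by their \emph{type}, the dimension of the socle.
Suppose that $K$ has characteristic zero. The algebras of type one are the complete intersections, and these have the
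weak Lefschetz property by a theorem of Stanley \cite{St} (see also \cite{Wa, RRR}). Boij, Migliore, Mir\'o-Roig, Nagel,
and Zanello \cite[Theorem~6.2]{BMMNZ} established the property for the level algebras of type two. Cook and Nagel
\cite[Theorem~7.2]{CN} then settled the case of type two completely: failure occurs precisely if an explicit interval
contains an integer.

The proof in \cite{CN}, which is the only one known to us, encodes the multiplication maps by plane regions. It draws on
the comparison of signs of lozenge tilings, on families of non-intersecting lattice paths, on the evaluation of binomial
determinants, and on the result for type one. It concludes with a case analysis in which suitable minors are chosen and
their regions are tiled.

Here we prove the same theorem (see Theorem~\ref{thm:type-two}) without any of these tools. A linear functional on the
cokernel of $\times \ell$ determines a polynomial $f(t)$. Under this correspondence, multiplication by $x$ becomes
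differentiation, and the monomials $x^i y^j$ and $x^i z^j$ in the ideal force $f^{(i)}$ to vanish at $1$ and at $0$,
respectively. Rolle's theorem then bounds the dimension of the cokernel from above, and this bound agrees with an
obvious lower bound (see Theorem~\ref{thm:rank}). The zero count is borrowed from the classical theory of two-point
Birkhoff interpolation, which goes back to P\'olya \cite{Po}; see Remark~\ref{rem:history}. Our proofs do not depend on
any of the cited results.

Section~\ref{sec:wlp} fixes notation and records the lower bound. Section~\ref{sec:zeros}, the core of the paper, shows
that the bound is attained. In Section~\ref{sec:type1} we collect what is needed about the Hilbert function of
$K[y,z]/(y^b,z^c)$, and in Section~\ref{sec:type2} we deduce the classification.

\section{The weak Lefschetz property} \label{sec:wlp}

Throughout, $K$ is a field of characteristic zero, $R = K[x,y,z]$, and $S = K[y,z]$. We write $h_A(j) = \dim_K [A]_j$
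for the Hilbert function of a graded algebra $A$.

Let $I \subset R$ be an Artinian monomial ideal, and let $x^a \in I$. As in \cite{CN}, we fix an integer $d \geq 1$ and
study the map
\begin{equation} \label{eq:map}
    \times \ell: [R/I]_{d-2} \longrightarrow [R/I]_{d-1},
\end{equation}
whose cokernel is $[R/(I,\ell)]_{d-1}$. For $0 \leq k \leq a$, set
\[
    \delta_k = h_{R/(I,x^k)}(d-1) - h_{R/(I,x^k)}(d-2).
\]
Then $\delta_0 = 0$, and $\delta_a$ is the dimension of the target of \eqref{eq:map} minus the dimension of its source.
Hence
\begin{equation} \label{eq:max-rank}
    \text{the map \eqref{eq:map} has maximal rank} \quad \Longleftrightarrow \quad
    h_{R/(I,\ell)}(d-1) = \max\{0, \delta_a\}.
\end{equation}

\begin{lemma} \label{lem:lower}
    Every linear form $\ell$ satisfies $h_{R/(I,\ell)}(d-1) \geq \max\{\delta_0, \ldots, \delta_a\}$.
\end{lemma}

\begin{proof}
    The space $[R/(I,\ell)]_{d-1}$ maps onto $[R/(I,x^k,\ell)]_{d-1}$. The latter is the cokernel of
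    $\times \ell: [R/(I,x^k)]_{d-2} \to [R/(I,x^k)]_{d-1}$, so its dimension is at least $\delta_k$.
\end{proof}

\section{Zeros deciding the weak Lefschetz property} \label{sec:zeros}

We keep the above notation and assume in this section that \emph{no minimal generator of $I$ is divisible by $yz$}.

\subsection{Rows of monomials}

We sort the monomials of $R$ into rows according to the exponent of $x$. By our assumption, for each $i \geq 0$ there
are integers $b_i, c_i \geq 0$ such that
\[
    \{g \in S \mid x^i g \in I\} = (y^{b_i}, z^{c_i}).
\]
Thus, as a graded vector space, $R/(I,x^k)$ is the direct sum of the spaces $x^i \cdot S/(y^{b_i}, z^{c_i})$ with
$0 \leq i < k$. Writing $\tau_{b,c}(e) = h_{S/(y^b,z^c)}(e-1)$, we obtain
\begin{equation} \label{eq:rows}
    \delta_k = \eps_0 + \cdots + \eps_{k-1}, \quad \text{where} \quad
    \eps_i = \tau_{b_i,c_i}(d-i) - \tau_{b_i,c_i}(d-i-1).
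\end{equation}
The contribution of a non-empty row depends only on its two ends.

\begin{lemma} \label{lem:ends}
    If $x^i [S]_{d-1-i} \not\subset I$, then exactly $1 - \eps_i$ of the two monomials $x^i y^{d-1-i}$ and
    $x^i z^{d-1-i}$ belong to $I$.
\end{lemma}

\begin{proof}
    Write $b = b_i$ and $c = c_i$. The hypothesis implies $0 < d-i < b+c$. If $0 \leq e \leq b+c$, then no monomial of
    degree $e-1$ is divisible by both $y^b$ and $z^c$, and so
    \[
        \tau_{b,c}(e) = e - \max\{0, e-b\} - \max\{0, e-c\}.
    \]
    Comparing $e = d-i$ with $e = d-i-1$, we see that $1 - \eps_i$ counts how many of the inequalities $d-i > b$ and
    $d-i > c$ hold. These inequalities say that $x^i y^{d-1-i} \in I$ and $x^i z^{d-1-i} \in I$, respectively.
\end{proof}

\subsection{Counting zeros}

We now show that Lemma~\ref{lem:lower} is sharp.

\begin{theorem} \label{thm:rank}
    Let $I \subset R$ be an Artinian monomial ideal that has no minimal generator divisible by $yz$, and let
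    $\ell = x - y + z$. Then
    \[
        h_{R/(I,\ell)}(d-1) = \max\{\delta_0, \ldots, \delta_a\}.
    \]
\end{theorem}

\begin{proof}
    In the monomial bases, the map \eqref{eq:map} is given by an integer matrix. Its rank is the same over all fields
    of characteristic zero, so we may take $K = \RR$. Put $n = h_{R/(I,\ell)}(d-1)$. By Lemma~\ref{lem:lower}, it is
    enough to find some $k$ with $n \leq \delta_k$. As $\delta_0 = 0$, we may assume $n \geq 1$.

    The linear functionals $\varphi: [R]_{d-1} \to \RR$ that vanish on $[(I,\ell)]_{d-1}$ form a vector space of
    dimension $n$. To each of them we attach the polynomial
    \[
        f(t) = \frac{\varphi \big( (ty + (1-t)z)^{d-1} \big)}{(d-1)!} \in \RR[t].
    \]
    The derivative of $ty + (1-t)z$ with respect to $t$ is $y - z$, which is congruent to $x$ modulo $\ell$. Therefore
    \begin{equation} \label{eq:derivative}
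        f^{(i)}(t) = \frac{\varphi \big( x^i (ty + (1-t)z)^{d-1-i} \big)}{(d-1-i)!}
        \qquad \text{for } 0 \leq i \leq d-1.
    \end{equation}
    In particular, $f^{(i)}(1)$ and $f^{(i)}(0)$ are, up to a non-zero factor, the values of $\varphi$ on
    $x^i y^{d-1-i}$ and $x^i z^{d-1-i}$. Since the monomials $x^i z^{d-1-i}$ span $[R/(\ell)]_{d-1}$, it follows that
    $f \neq 0$ if $\varphi \neq 0$.

    Vanishing of $f$ at a given point is one linear condition on $\varphi$. Hence we can choose $\varphi \neq 0$ so
    that $f$ has at least $n-1$ distinct zeros in the open interval $(0,1)$. Let $m = \deg f$. For $0 \leq i \leq m$,
    let $\nu_i$ be the number of distinct zeros of $f^{(i)}$ in $(0,1)$.

    If $0 \leq i \leq m$, then $f^{(i)} \neq 0$, and so $x^i [S]_{d-1-i} \not\subset I$ by \eqref{eq:derivative}. This
    shows that $m < a$ and, by Lemma~\ref{lem:ends}, that $f^{(i)}$ vanishes at no fewer than $1 - \eps_i$ of the
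    points $0$ and $1$. Thus $f^{(i)}$ has at least $\nu_i + 1 - \eps_i$ distinct zeros in $[0,1]$, and Rolle's theorem
    gives
    \[
        \nu_{i+1} \geq \nu_i - \eps_i \qquad \text{for } 0 \leq i < m.
    \]
    The non-zero constant $f^{(m)}$ has no zeros at all, so $\nu_m = 0$ and $\eps_m = 1$. Adding up, we get
    \[
        n \leq \nu_0 + 1 \leq \eps_0 + \cdots + \eps_{m-1} + \eps_m = \delta_{m+1}. \qedhere
    \]
\end{proof}

Together with \eqref{eq:max-rank} and Lemma~\ref{lem:lower}, this yields a numerical criterion.

\begin{corollary} \label{cor:criterion}
    Let $I$ be as in Theorem~\ref{thm:rank}. If $\max\{\delta_0, \ldots, \delta_a\} = \max\{0, \delta_a\}$, then the map
    \eqref{eq:map} has maximal rank for $\ell = x-y+z$. Otherwise, it does not have maximal rank for any linear
    form $\ell$.
\end{corollary}

The assumption on the generators cannot be omitted.

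\begin{example}
    For the ideal $I = (x^3, y^3, z^3, xyz)$ of \cite{BK} and $d = 4$, one finds
    $(\delta_0, \ldots, \delta_3) = (0,-1,-1,0)$. However, the map \eqref{eq:map} is not bijective for $\ell = x-y+z$
    because this form divides $x^3 - y^3 + z^3 + 3xyz \in I$.
\end{example}

\begin{remark} \label{rem:history}
    Prescribing some derivatives of a polynomial at $0$ and some at $1$ is the two-point Birkhoff interpolation problem.
    P\'olya \cite{Po} showed that unique solvability is decided by inequalities on partial sums, and iterating Rolle's
    theorem is the standard way to prove such statements (see \cite{Sch}). Theorem~\ref{thm:rank} amounts to a rank
    version of P\'olya's theorem, transported to $R/I$. The passage from $\varphi$ to $f$ is an instance of Macaulay
    duality in the spirit of Emsalem and Iarrobino \cite{EI}. Garc\'ia-Marco and Koiran \cite{GK} have applied Birkhoff
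    interpolation to sums of powers of linear polynomials.

    There are also combinatorial counterparts. Kersey \cite{Ke} derived from P\'olya's theorem a criterion for the
    non-vanishing of binomial determinants that Gessel and Viennot \cite{GV} had obtained from lattice paths. Chase
    \cite{Ch} used the result of \cite{GV} to establish the strong Lefschetz property for some algebras of type two.
    Finally, if $\delta_a = 0$, then Corollary~\ref{cor:criterion} is closely related to the results of Cook and Nagel
    on tileability and on regions without floating punctures (see \cite[Section~3.2 and Proposition~4.4]{CN}).
\end{remark}

\section{Complete intersections} \label{sec:type1}

To apply the criterion we have to compare values of $\tau_{b,c}$. The graph of this function is a trapezoid. Parts
(ii) and (iii) below are a form of the three-variable case of a result of Reid, Roberts, and Roitman
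\cite[Theorem~1]{RRR}.

\begin{lemma} \label{lem:trapezoid}
    Let $b$ and $c$ be positive integers, let $\tau = \tau_{b,c}$, and let $u < v$ be integers. Then:
    \begin{enumerate}
        \item[(i)] $\tau(e) \geq \min\{\tau(u), \tau(v)\}$ whenever $u \leq e \leq v$;
        \item[(ii)] $\tau(u) < \tau(v)$ if and only if $0 < v < b+c$ and $u < \min\{b, c, b+c-v\}$; and
        \item[(iii)] $\tau(u) > \tau(v)$ if and only if $0 < u < b+c$ and $v > \max\{b, c, b+c-u\}$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    The monomials of degree $e-1$ outside $(y^b, z^c)$ are the $y^j z^{e-1-j}$ with
    $\max\{0, e-c\} \leq j < \min\{e, b\}$. Hence
    \[
        \tau(e) = \max\{0, g(e)\}, \quad \text{where} \quad g(e) = \min\{e, b, c, b+c-e\}.
    \]
    The function $g$ is concave, which gives (i).

    Next, $\tau(u) < \tau(v)$ if and only if $g(v) > 0$ and $g(u) < g(v)$. The first inequality says $0 < v < b+c$.
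    Since $b$, $c$, and $b+c-u$ are all at least $g(v)$, the second says $u < g(v)$. As $u < v$, this proves (ii).
    Part (iii) follows from (ii) and the symmetry $\tau(e) = \tau(b+c-e)$.
\end{proof}

Although we do not need it later, the case of type one is now immediate.

\begin{corollary}[\cite{St}]
    For all positive integers $a, b, c$, the algebra $R/(x^a, y^b, z^c)$ has the weak Lefschetz property.
\end{corollary}

\begin{proof}
    The sum in \eqref{eq:rows} telescopes to $\delta_k = \tau_{b,c}(d) - \tau_{b,c}(d-k)$. By
    Lemma~\ref{lem:trapezoid}(i), this is largest for $k = 0$ or $k = a$. Now apply Corollary~\ref{cor:criterion}.
\end{proof}

\section{Type $2$ monomial ideals} \label{sec:type2}

We first put the ideals in a normal form. It combines the two forms in \cite[Lemma~7.1]{CN}; the ideals with four
generators are those with $\gamma = c$.

\begin{lemma} \label{lem:normal-form}
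    Let $I \subset R$ be an Artinian monomial ideal such that $R/I$ has type two. After a permutation of the variables,
    \[
        I = (x^a, y^b, z^c, x^{\alpha} y^{\beta}, x^{\alpha} z^{\gamma}), \quad \text{where }
        0 < \alpha < a, \;\; 0 < \beta < b, \;\; 0 < \gamma \leq c,
    \]
    and the socle of $R/I$ is spanned by $x^{a-1} y^{\beta-1} z^{\gamma-1}$ and $x^{\alpha-1} y^{b-1} z^{c-1}$.
\end{lemma}

\begin{proof}
    A basis of the socle is given by the monomials outside $I$ that are maximal with respect to divisibility. So there
    are two such monomials, and the monomials outside $I$ are their divisors. Each of the two has a larger exponent
    than the other in some variable. Choose one such variable for each, and call the remaining variable $z$. Naming the
    first two variables suitably, we can write the monomials as stated, with $\alpha < a$, $\beta < b$, and
    $\gamma \leq c$. Then $I = (x^a, y^{\beta}, z^{\gamma}) \cap (x^{\alpha}, y^b, z^c)$, which is the displayed ideal.
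\end{proof}

We are ready to prove the classification.

\begin{theorem}[{Cook and Nagel \cite[Theorem~7.2]{CN}}] \label{thm:type-two}
    Assume that $K$ has characteristic zero and that $I \subset R$ is an Artinian monomial ideal whose quotient has
    type two. Then the following conditions are equivalent:
    \begin{enumerate}
        \item[(i)] $R/I$ does not have the weak Lefschetz property.
        \item[(ii)] After a permutation of the variables,
            $I = (x^a, y^b, z^c, x^{\alpha} y^{\beta}, x^{\alpha} z^{\gamma})$ with $0 < \alpha < a$, $0 < \beta < b$,
            and $0 < \gamma < c$, and some integer $d$ satisfies
            \begin{equation} \label{eq:type-two}
                \begin{split}
                    &\max \left\{a, \ \alpha + \beta, \ \alpha + \gamma, \ \frac{a+\alpha+\beta+\gamma}{2} \right\} < d \\
                    &\hspace{2cm} < \min \left\{a+\beta+\gamma, \ \frac{\alpha+b+c}{2}, \ b+c, \ \alpha+c, \ \alpha+b \right\}.
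                \end{split}
            \end{equation}
    \end{enumerate}
\end{theorem}

\begin{proof}
    Let $I$ be any ideal of the form in Lemma~\ref{lem:normal-form}, and fix $d \geq 1$. No minimal generator of $I$ is
    divisible by $yz$. We have $(b_i, c_i) = (b,c)$ for $0 \leq i < \alpha$ and $(b_i, c_i) = (\beta, \gamma)$ for
    $\alpha \leq i < a$. Thus the sum in \eqref{eq:rows} telescopes to
    \[
        \delta_k =
        \begin{cases}
            \tau_{b,c}(d) - \tau_{b,c}(d-k) & \text{if } 0 \leq k \leq \alpha, \\
            \delta_{\alpha} + \tau_{\beta,\gamma}(d-\alpha) - \tau_{\beta,\gamma}(d-k) & \text{if } \alpha \leq k \leq a.
        \end{cases}
    \]
    By Lemma~\ref{lem:trapezoid}(i), on each of these two ranges $\delta_k$ is largest at an end point. Hence
    \begin{equation} \label{eq:three-terms}
        \max\{\delta_0, \ldots, \delta_a\} = \max\{0, \delta_{\alpha}, \delta_a\}.
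    \end{equation}
    Corollary~\ref{cor:criterion} now shows that $R/I$ fails the weak Lefschetz property if and only if, for some $d$,
    both $\delta_{\alpha} > 0$ and $\delta_{\alpha} > \delta_a$.

    The inequality $\delta_{\alpha} > 0$ reads $\tau_{b,c}(d-\alpha) < \tau_{b,c}(d)$. By
    Lemma~\ref{lem:trapezoid}(ii), it is equivalent to
    \[
        0 < d < \min \left\{ b+c, \ \alpha + b, \ \alpha + c, \ \frac{\alpha+b+c}{2} \right\}.
    \]
    The inequality $\delta_{\alpha} > \delta_a$ reads $\tau_{\beta,\gamma}(d-a) > \tau_{\beta,\gamma}(d-\alpha)$. By
    Lemma~\ref{lem:trapezoid}(iii), it is equivalent to
    \[
        \max \left\{ a, \ \alpha + \beta, \ \alpha + \gamma, \ \frac{a+\alpha+\beta+\gamma}{2} \right\}
        < d < a + \beta + \gamma.
    \]
    Together these are Condition~\eqref{eq:type-two}. Finally, that condition includes
    $\alpha + \gamma < d < \alpha + c$, so it can hold only if $\gamma < c$.
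\end{proof}

\begin{remark}
    Multiplication by a general linear form has the largest possible rank. By Lemma~\ref{lem:lower},
    Theorem~\ref{thm:rank}, and \eqref{eq:three-terms}, its cokernel in degree $d-1$ therefore has dimension
    $\max\{0, \delta_{\alpha}, \delta_a\}$. In particular, for a general linear form the map \eqref{eq:map} fails to
    have maximal rank for exactly those $d$ that satisfy \eqref{eq:type-two}, as observed in \cite[Remark~7.3]{CN}.

    Dividing the monomials at $x^{\alpha}$, and recognizing $\delta_{\alpha} > \max\{0, \delta_a\}$ as the obstruction,
    are ideas from \cite{CN}. There the obstruction appears as an excess of upward-pointing triangles in the lower part
    of a region together with an excess of downward-pointing triangles in its upper part. What is different here is the
    proof that no other obstruction exists.
\end{remark}

\begin{example}
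    We revisit two ideals that are discussed in \cite[Section~7]{CN}.
    \begin{enumerate}
        \item[(i)] Let $I = (x^3, y^7, z^7, xy^2, xz^2)$. Then $(\delta_{\alpha}, \delta_a)$ equals $(1,-1)$ for $d = 5$
            and $(1,0)$ for $d = 6$. In both cases the cokernel for a general linear form is one-dimensional, whereas
            maximal rank would require it to be zero.
        \item[(ii)] Let $I = (x^8, y^8, z^8, x^3 y^5, x^3 z^6)$ and $d = 10$. In \cite{CN} this ideal illustrates the
            case in which a minor has to be selected and tiled. Here $\delta_{\alpha} = 6 - 7 = -1$ and
            $\delta_a = -1 + 4 - 2 = 1$, so multiplication by $x-y+z$ from degree $8$ to degree $9$ is injective.
    \end{enumerate}
\end{example}

As in \cite{CN}, we conclude with the case of \emph{level} algebras, whose socle lies in a single degree.

\begin{corollary}[{\cite[Theorem~6.2]{BMMNZ}}]
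    In characteristic zero, every level Artinian monomial quotient of $R$ of type two has the weak Lefschetz property.
\end{corollary}

\begin{proof}
    In the notation of Lemma~\ref{lem:normal-form}, being level means $a + \beta + \gamma = \alpha + b + c$. Then
    $\frac{1}{2}(a+\alpha+\beta+\gamma) > \frac{1}{2}(\alpha+b+c)$, so \eqref{eq:type-two} has no solution.
\end{proof}

\end{document}
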